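\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
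\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Selmer companion modular forms]{$p^r$-Selmer companion modular forms:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jha, Majumdar and Shekhar gave conditions under which two newforms congruent
modulo $\pi^r$ have isomorphic Bloch--Kato $\pi^r$-Selmer groups for all
quadratic twists and all critical points. We give a short proof of a corrected
form of their theorem. It uses a count of lengths in the ordinary case and one
linear form on the Wach module in the non-ordinary case. Two of their hypotheses
are dropped. One is added, and it matters only for non-ordinary forms of weight
$k$ with $k\le p\le 2k-5$. Without it the theorem is false, as we show by a
counterexample of weight $5$ and level $67$.
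\end{abstract}
\maketitle

\section*{Introduction}
Mazur and Rubin \cite{mr} call two elliptic curves $n$-Selmer companions if
their $n$-Selmer groups are isomorphic after every quadratic twist, and they
obtain such pairs from congruences. Jha, Majumdar and Shekhar \cite{jms} carried
the notion over to modular forms. Let $p$ be an odd prime and $\pi$ a uniformizer
of the $p$-adic coefficient ring.

\begin{defn}[\cite{jms}]
Newforms $f_1,f_2$ of weight $k$ are \emph{$\pi^r$-Selmer companions} if
\[
S_\BK(A_{f_1\chi(-j)}[\pi^r]/\Q)\cong S_\BK(A_{f_2\chi(-j)}[\pi^r]/\Q)
\]
whenever $\chi^2=1$ and $0\le j\le k-2$.
\end{defn}

Their main result, \cite[Theorem 3.10]{jms}, asserts that congruent forms are
companions under certain local hypotheses. Our version is Theorem \ref{main}.
For trivial nebentypus it gives the following.

\begin{corollary}\label{sample}
Let $N$ be square-free, $p\nmid N$ and $p>2k-3$. Let
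$f_1,f_2\in S_k(\Gamma_0(N))$ be newforms whose residual representations have
conductor $N$. If $A_{f_1}[\pi^r]\cong A_{f_2}[\pi^r]$, then $f_1$ and $f_2$
are $\pi^r$-Selmer companions.
\end{corollary}

\begin{rem}
We do not prove the whole statement of \cite{jms}, because it is false
(Theorem \ref{counter}). When the forms are non-ordinary and $\chi$ is ramified
at $p$, we add the condition
\begin{equation}\label{star}
\max(j,\,k-2-j)\le (p-1)/2. \tag{$*$}
\end{equation}
It is automatic if $p\ge 2k-3$, and it always holds at the central point. Every
other case of \cite[Theorem 3.10]{jms} is proved here. In the ordinary case we
do not need the hypotheses $k\ne3$ and $\lambda_{f_i}\neq\pm1$ made there.
\end{rem}

As in \cite{mr,jms}, we compare local conditions. At $p$, the proof in
\cite{jms} passes through Greenberg Selmer groups, the Fontaine--Laffaille
argument of Dummigan, Stein and Watkins \cite{dsw}, and the congruence and
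descent results of Hatley and Lei \cite{hl} for signed Selmer groups. We instead
describe the Bloch--Kato condition directly. In the ordinary case it lies in an
explicit subgroup whose length is no larger. In the non-ordinary case the
classical formula for the dual exponential shows that it is the kernel of a
linear form $\cL$ which respects congruences. Kernels commute with reduction for
surjective forms, and \eqref{star} makes $\cL$ surjective.

Several ingredients are known. The argument away from $p$ is that of
\cite{epw,jms} without the conductor computations. The valuation in Proposition
\ref{ordinary} is the one behind Serre's notion of a \emph{peu ramifi\'ee}
extension. The basis in Lemma \ref{basis} is a variant of the one used by Lei,
Loeffler and Zerbes \cite{llz}, and $\cL$ is, up to a scalar, a value of one of
their Coleman maps. Lemma \ref{rigid} is a variant of Berger's continuity
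theorem \cite[\S IV.1]{be04}. We prove all of these in the form needed. For the
behaviour of Bloch--Kato conditions under congruences of general crystalline
representations, see Iovita and Marmora \cite{im} and Min \cite{min}.

Section \ref{s1} fixes notation. Section \ref{s2} treats the primes $\ell\ne p$
and the ordinary case. Section \ref{s3} treats the non-ordinary case and
completes the proof. The counterexample is in \S\ref{s4}, on which nothing
earlier depends.

\section{Preliminaries}\label{s1}
\subsection{Notation and set up}
Fix an odd prime $p$, an embedding $\bar\Q\subset\bar\Q_p$, and integers
$k\ge2$, $r\ge1$ and $N$ with $p\nmid N$. We consider newforms
$f\in S_k(\Gamma_0(Np^t),\epsilon)$. Write $\epsilon_\ell$ for the $\ell$-part
of $\epsilon$, and $\epsilon=\epsilon_p\epsilon'$. Let $L/\Q_p$ be a finite
extension containing the coefficients of the forms, with ring of integers $O$,
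uniformizer $\pi$ and residue field $\F$. Let $G_v\supset I_v$ be the
decomposition and inertia groups at $v$, and $\omega_p$ the $p$-adic cyclotomic
character, of Hodge--Tate weight $1$. The length of $H^i(\Q_p,M)$ is $h^i(M)$.

The hypotheses of \cite{jms} away from $p$ are:
\begin{enumerate}
\item[(H1)] $N$ is square-free, and $\mathrm{cond}_\ell(\bar\rho_f)=\ell$ for
each prime $\ell\mid N$.
\item[(H2)] For $\ell\mid N$, the order of $\epsilon_\ell^2$ is not $p^n$ with
$n\ge1$.
\end{enumerate}

\subsection{The Galois representation of a newform}\label{galois}
Let $\rho_f$ be the representation attached to $f$, with determinant
$\epsilon\omega_p^{k-1}$. Let $V_f$ be its space, $T_f$ a fixed stable lattice,
$A_f=V_f/T_f$, and $\bar\rho_f$ the action on $T_f/\pi$. We use these standard
facts.
\begin{itemize}
\item If $\ell\parallel N$, then $\rho_f|_{I_\ell}$ is nontrivial, and is
either unipotent or $\epsilon_\ell\oplus1$ \cite[Theorem 3.26]{hi}.
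\item At $p$, $V_f$ is de Rham with weights $0,k-1$. If $t=0$ it is crystalline,
and $\varphi^{-1}$ has characteristic polynomial
$Y^2-a_p(f)Y+\epsilon(p)p^{k-1}$ on $D_\cris(V_f)$ \cite{sc}. By Deligne, the
roots have complex absolute value $p^{(k-1)/2}$.
\item If $f$ is ordinary, $V_f|_{G_p}$ has an unramified quotient $\lambda_f$
with $\lambda_f(\mathrm{Frob}_p)\equiv a_p(f)$ modulo $\pi$
\cite[Theorem 3.26]{hi}.
\item If $f$ is non-ordinary, $t=0$ and $k\le p$, then $\bar\rho_f|_{G_p}$ is
absolutely irreducible \cite[Theorem 2.6]{ed}.
\end{itemize}

\subsection{The Selmer groups}\label{selmer}
Fix a character $\chi$ of $G_\Q$ with $\chi^2=1$, and $0\le j\le k-2$. Put
\[
T=T_f\otimes\chi\omega_p^{-j},\quad V=T[1/p],\quad A=A_{f\chi(-j)}=V/T,\quad
M=A[\pi^r]=T/\pi^r.
\]
Let $H^1_f(\Q_v,T)$ and $H^1_f(\Q_v,A)$ be the preimage and the image of the
Bloch--Kato subspace $H^1_f(\Q_v,V)$. Let $H^1_\BK(\Q_v,M)$ be the preimage of
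$H^1_f(\Q_v,A)$. The group $S_\BK(M/\Q)$ consists of the classes in $H^1(\Q,M)$
that lie in $H^1_\BK(\Q_v,M)$ at every prime $v$.

The group $H^1_\BK(\Q_v,M)$ is also the image of $H^1_f(\Q_v,T)$, and the
conditions attached to $T$ and $T^*(1)$ are exact annihilators under local
duality (\cite[Proposition 3.8]{bk}, \cite[\S\S1.3--1.4]{ru}).

\begin{lemma}\label{length}
$H^1_\BK(\Q_p,M)$ has length $r+h^0(M)$.
\end{lemma}
\begin{proof}
Put $d=\dim V^{G_p}$. The module $H^1_f(\Q_p,T)$ is saturated in $H^1(\Q_p,T)$,
so its image is $H^1_f(\Q_p,T)/\pi^r$. Its rank is $1+d$, since $V$ has exactly
one positive weight \cite[Corollary 3.8.4]{bk}. Its $\pi^r$-torsion is that of
$H^1(\Q_p,T)$, which has length $h^0(M)-rd$.
\end{proof}

\section{Unramified and Greenberg conditions}\label{s2}

\begin{proposition}\label{away}
Under {\rm(H1)} and {\rm(H2)}, $H^1_\BK(\Q_\ell,M)$ is the group of unramified
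classes for every $\ell\neq p$.
\end{proposition}
\begin{proof}
Put $I=I_\ell$. We claim that $\dim A[\pi]^I\le\dim V^I$. If $\chi$ is
unramified at $\ell$, both sides are $2$ for $\ell\nmid N$, and both are $1$ for
$\ell\mid N$ by (H1). Suppose that $\chi$ is ramified and $A[\pi]^I\ne0$. As
$\chi|_I$ is nontrivial modulo $\pi$, we must have
$V|_I=\chi\epsilon_\ell\oplus\chi$ with $\chi\epsilon_\ell|_I$ of $p$-power
order, and $\dim A[\pi]^I=1$. The square of $\chi\epsilon_\ell|_I$ is then
trivial by (H2). So $\chi\epsilon_\ell|_I=1$, and the claim follows.

Thus $A^I$ is divisible and $V^I\to A^I$ is onto. Taking Frobenius coinvariants
shows that $H^1_f(\Q_\ell,A)$ is the group of unramified classes. Divisibility
also makes $H^1(I,M)\to H^1(I,A)$ injective, which gives the result.
\end{proof}

For ordinary $f$, let $0\to T'\to T\to T''\to0$ be the filtration at $p$ with
$T''=O(\lambda_f\chi\omega_p^{-j})$. Use the same notation for $V$ and $M$, and
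put
\[
H^1_\Gr(M)=\ker\bigl(H^1(\Q_p,M)\to H^1(I_p,M'')\bigr).
\]

\begin{proposition}\label{ordinary}
Let $f$ be ordinary and $p>2k-3$. Assume that $t=0$ or that
$a_p(f)\not\equiv\pm\epsilon'(p)\pmod\pi$. Then $H^1_\BK(\Q_p,M)$ depends only
on the pair of $G_p$-modules $M'\subset M$.
\end{proposition}
\begin{proof}
Put $I=I_p$. Since $0\le j<(p-1)/2$, the action of $I$ on $T''$ is either
trivial or nontrivial modulo $\pi$. Hence $H^1(I,T'')$ is torsion-free. As
$V''$ has weight $\le0$, all classes in $H^1_f(\Q_p,V'')$ are unramified. So
$H^1_f(\Q_p,T)$ maps to zero in $H^1(I,T'')$, and
$H^1_\BK(\Q_p,M)\subset H^1_\Gr(M)$.

The unramified classes of $M''$ form a module of length $h^0(M'')$. The long
exact sequence and the Euler characteristic formula therefore give
\begin{equation}\label{count}
\operatorname{length}H^1_\Gr(M)\le h^1(M')-h^0(M')+h^0(M)=r+h^0(M)+h^2(M').
\end{equation}
If $h^2(M')=0$, then $H^1_\BK(\Q_p,M)=H^1_\Gr(M)$ by Lemma \ref{length}.

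Suppose that $h^2(M')\neq0$. By duality,
$\lambda_f\equiv\epsilon\chi\omega_p^{k-2-j}\pmod\pi$. On a Frobenius element
fixing $\mu_{p^\infty}$ this reads $a_p(f)\equiv\pm\epsilon'(p)$, so $t=0$. On
$I$ it then forces $j=k-2$ and $\chi$ to be unramified. Thus $V$ is crystalline,
and $I$ acts trivially on $T'(-1)$ and $T''$. Kummer theory and the valuation of
$\Q_p^{\rm ur}$ give a map $\ord:H^1(I,T')\to T'(-1)$, and likewise for $M'$.

If $b\in H^1(I,T')$ has crystalline image in $H^1(I,V)$, then $\ord b=0$.
Indeed, the extension defined by $b$ is then a subrepresentation of a
crystalline one, and crystalline Kummer classes come from units. Apply this to
the image of $T''\to H^1(I,T')$: it shows that $\ord$ kills the kernel of
$H^1(I,M')\to H^1(I,M)$. So $\ord$ induces a map $H^1_\Gr(M)\to M'(-1)$, which
kills $H^1_\BK(\Q_p,M)$ by the same remark. Cup product with the Kummer class of
$p$ shows that its image contains $M'(-1)^{G_p}$, of length $h^2(M')$. By
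\eqref{count} and Lemma \ref{length}, its kernel is exactly $H^1_\BK(\Q_p,M)$.
\end{proof}

\section{Bloch--Kato Selmer companion forms}\label{s3}
Until Theorem \ref{main}, the forms are non-ordinary, $t=0$, and $h:=k-1\le p-1$.
Passing to $T^*(1)$ replaces $(f,j)$ by $(f\otimes\epsilon^{-1},k-2-j)$. To
compare local conditions we may therefore assume that $2j\ge k-2$, and we do so.

Let $\Gamma=\mathrm{Gal}(\Q_p(\mu_{p^\infty})/\Q_p)=\Z_p^\times$, with torsion
subgroup $\Delta$. Write $\chi|_{G_p}=\chi_0\theta$, with $\chi_0$ unramified
and $\theta$ a character of $\Gamma$. Put $T_0=T_f\otimes\chi_0$,
$a=\chi_0(\mathrm{Frob}_p)a_p(f)$ and $D_\cris=D_\cris(T_0[1/p])$.

Let $R=O[[X]]$ and $\m=(\pi,X)$. The ring $R$ carries the usual action of
$\Gamma$, the map $\varphi(X)=(1+X)^p-1$ and its left inverse $\psi$. Put
$q=\varphi(X)/X$, $\bt=\log(1+X)$ and $\partial=(1+X)\,d/dX$. A series $z\in R$
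corresponds to the measure $\mu_z$ on $\Z_p$ with $z=\int(1+X)^w\,d\mu_z(w)$.
Let $\DD$ be the $(\varphi,\Gamma)$-module of $T_0$. We use three general
results.

\begin{enumerate}
\item[(W1)] \cite[\S\S II--III]{be04} The Wach module
$\NN=\DD\cap\NN[1/p]$ is free of rank two over $R$ and spans $\DD$. It is
$\Gamma$-stable, $\Gamma$ acts trivially on $\NN/X\NN$, and
$q^h\varphi^*\NN\subset\NN\subset\varphi^*\NN$, where
$\varphi^*\NN=R\varphi(\NN)$. Its elements are $D_\cris$-valued analytic
functions on the open unit disc, compatibly with $\varphi$ and $\Gamma$.
Evaluation at $0$ identifies $\NN[1/p]/X$ with $D_\cris$, and maps
$\{n\in\NN[1/p]:\varphi n\in\NN[1/p]\}$ onto the line $\mathrm{Fil}^0$.

\item[(W2)] \cite[\S\S I--II]{cc}, \cite[Theorem A.3]{be03} There is a natural
map $\cl:\DD^{\psi=1}\to H^1(\Q_p,T)$, and a compatible one for $\DD/\pi^r$.
Since $T_0/\pi$ is absolutely irreducible, $\cl$ is onto, $(1-\psi)\DD=\DD$, and
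$\DD^{\psi=1}=\NN^{\psi=1}$. In particular
$(\DD/\pi^r)^{\psi=1}=\NN^{\psi=1}/\pi^r$.

\item[(W3)] \cite[Theorem IV.2.1]{cc}, \cite[Theorem II.6]{be03} For
$y\in\NN^{\psi=1}$, expand
\[
\varphi^{-1}(y)=(1\otimes\varphi^{-1})\,y(\zeta_pe^{\bt/p}-1)
\in\Q_p(\mu_p)[[\bt]]\otimes D_\cris .
\]
Up to a nonzero constant, $\exp^*\cl(y)$ is the $\theta$-component of the
coefficient of $\bt^j$.
\end{enumerate}
The kernel of $\exp^*$ is $H^1_g$. Here it equals $H^1_f$ by
\cite[Corollary 3.8.4]{bk}: since $j+1>h/2$, the number $p^{j+1}$ is not an
eigenvalue of $\varphi^{-1}$ on $D_\cris$.

The group $\Delta$ acts on the $i$th $X$-adic graded piece of each of these
modules by the $i$th power of the Teichm\"uller character. So \emph{the $X$-adic
order of a nonzero $\Delta$-invariant element is a multiple of $p-1$}. We use
this repeatedly.

Call $n\in\NN^\Delta$ \emph{good} if $n\notin\m\NN$ and $\varphi n\in\NN$.

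\begin{lemma}\label{basis}
Good vectors exist. If $n$ is good, then $(n,\varphi n)$ is a basis of $\NN$, and
\[
n=\alpha\,\varphi n-\beta\,\varphi^2n,\qquad \beta\in q^hR^\times,\qquad
\alpha\equiv a,\quad\beta\equiv\epsilon(p)p^h\pmod{X^{p-1}R}.
\]
\end{lemma}
\begin{proof}
Lift a generator of $\mathrm{Fil}^0\cap\NN/X\NN$ to $n\in\NN^\Delta$. Lift it
also to $n'\in\NN[1/p]^\Delta$ with $\varphi n'\in\NN[1/p]$. Then
$n-n'\in X^{p-1}\NN[1/p]$, and $\varphi(X^h\NN)\subset\NN$. So
$\varphi n\in\DD\cap\NN[1/p]$, and $n$ is good.

For any good $n$, the operator $\varphi^{-1}$ on $\NN/\m\NN$ is nilpotent and
sends $\varphi n$ to $n\neq0$. Hence these two vectors form a basis. The relation
comes from $n\in\varphi^*\NN$. Its coefficients are $\Delta$-invariant, and
Cayley--Hamilton gives their constant terms. Finally $q^h\varphi^2n\in\NN$ gives
$\beta\mid q^h$, and the quotient has unit constant term.
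\end{proof}

\begin{lemma}\label{rigid}
For two forms $f_1,f_2$, let $\phi:\DD_1/\pi^r\to\DD_2/\pi^r$ be an isomorphism
of $(\varphi,\Gamma)$-modules. Then there are good vectors $n_1,n_2$ with
$\phi(n_1)=n_2$ modulo $\pi^r$.
\end{lemma}
\begin{proof}
Start with any good $n_1,n_2$, and let $U$ be the matrix of $\phi$ in the
resulting bases. It is $\Delta$-invariant, with entries in $(O/\pi^r)((X))$. With
$B_i=\left(\begin{smallmatrix}\alpha_i&1\\-\beta_i&0\end{smallmatrix}\right)$,
we have
\[
\varphi(X^hU)=B_2\,(X^hU)\,(q^hB_1^{-1}).
\]
Here $q^hB_1^{-1}$ is integral and $B_2$ is nilpotent modulo $\m$. So
$\varphi^m(X^hU)$ has entries in $X(R/\pi^r)$ for large $m$. The same then holds
for $X^hU$, because $\psi\varphi=1$ and $\varphi$ preserves constant terms. Thus
$U$ has poles of order at most $h-1<p-1$, and so it has none. The same applies
to $U^{-1}$.

Write $\phi(n_1)=un_2+u'\varphi n_2$. As $\phi(\varphi n_1)\in\NN_2/\pi^r$, the
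distinguished polynomial $q^h$ divides $\varphi(u')$. But
$u'\equiv u'(0)\pmod{X^h}$, so $\varphi(u')\equiv u'(0)\pmod{q^h}$. Hence
$u'(0)=0$. Lift $u,u'$ to $R^\Delta$ with $u'(0)=0$. Then $un_2+u'\varphi n_2$
is good, and we take it as the new $n_2$.
\end{proof}

Fix a good $n$. Write $y\in\NN$ as
$y=xn+x'\varphi n=z\,\varphi n-\beta x\,\varphi^2n$, where $z=\alpha x+x'$. The
equation $\psi y=y$ becomes
\begin{equation}\label{psi}
x=\psi(z),\qquad z=\alpha x-\psi(\beta x).
\end{equation}
Define $\cL:\NN^{\psi=1}\to O$ by
\[
\cL(y)=\partial^jx(0)\quad\text{if }\theta=1,\qquad
\cL(y)=\int_{\Z_p^\times}\theta(w)w^j\,d\mu_z\quad\text{if }\theta\ne1.
\]

\begin{lemma}\label{kernel}
$\cl(y)\in H^1_f(\Q_p,T)$ if and only if $\cL(y)=0$.
\end{lemma}
\begin{proof}
For $g\in R$ we have
$\partial^s(\psi g)(0)=p^{-1-s}\sum_{\zeta^p=1}\partial^sg(\zeta-1)$, and $\beta$
vanishes to order $h$ at $\zeta-1$ for $\zeta\neq1$. So for $0\le s<h$,
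\eqref{psi} gives
\begin{equation}\label{moments}
\int_{\Z_p}w^sd\mu_z=\bigl(a-\epsilon(p)p^{h-1-s}\bigr)\partial^sx(0),\qquad
\int_{p\Z_p}w^sd\mu_z=p^s\partial^sx(0).
\end{equation}
The same vanishing, together with $n\equiv n(0)\pmod{\bt^{p-1}}$, gives
\[
\varphi^{-1}(y)\equiv z(\zeta_pe^{\bt/p}-1)\,n(0)\pmod{\bt^h}.
\]
By (W3), $\cl(y)$ lies in $H^1_f$ exactly when
$\int w^j\sum_{b=1}^{p-1}\theta(b)\zeta_p^{bw}\,d\mu_z=0$. For $\theta\ne1$ this
integral is a Gauss sum times $\cL(y)$. For $\theta=1$ it is
$(p^{j+1}-a+\epsilon(p)p^{h-1-j})\cL(y)$ by \eqref{moments}. The factor is
nonzero because $p^{j+1}$ is not an eigenvalue of $\varphi^{-1}$.
\end{proof}

\begin{lemma}\label{onto}
If $\theta=1$ or $j\le(p-1)/2$, then $\cL$ is surjective.
\end{lemma}
\begin{proof}
By (W2) it suffices to solve \eqref{psi} in $\F[[X]]$ with $\cL\neq0$. There
$X^{p-1}\mid\alpha$, the order of $\beta$ is $(p-1)h$, and
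$\psi(X^{pi+i'})=(-1)^{i'}X^i$ for $0\le i'<p$. The equation to solve is
\[
\Theta(x):=x-\psi(\alpha x)+\psi^2(\beta x)=0.
\]
The series $b=X^{p^2-1}/\beta$ has order at least $2p-2$. The map
\[
u\longmapsto\Theta(b\,\varphi^2u)=u-\psi(\alpha b)\,\varphi u+b\,\varphi^2u
\]
is the identity plus a map which raises the order, so it is bijective on
$\F[[X]]$. Hence for every $x_0\in\F[[X]]$ there is a solution of the form
\begin{equation}\label{solution}
x=x_0+b\,\varphi^2u,\qquad z=\alpha x-\psi(\beta x_0)-X^{p-1}\varphi u.
\end{equation}
If $\theta=1$, take $x_0=X^j$. Then $\cL=j!\neq0$.

If $\theta\ne1$, put $m=j+(p-1)/2$, so that $h\le m\le p-1$ and
$\cL=\partial^mz(0)$ in $\F$. For $m<p-1$, take $x_0=-X^{pm+p-1}/\beta$. Then
$z\equiv X^m\pmod{X^{p-1}}$ and $\cL=m!\ne0$. For $m=p-1$ we have $h>j\ge1$, so
\eqref{moments} gives $\cL=\mu_z(\Z_p^\times)=-x(0)$. Take $x_0=1$.
\end{proof}

We can now prove the main theorem.

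\begin{theorem}\label{main}
Let $p$ be odd. For $i=1,2$, let $f_i\in S_k(\Gamma_0(Np^{t_i}),\epsilon_i)$ be
a newform satisfying {\rm(H1)} and {\rm(H2)}. Let
$\phi:A_{f_1}[\pi^r]\to A_{f_2}[\pi^r]$ be an isomorphism of $O[G_\Q]$-modules.
Let $\chi^2=1$ and $0\le j\le k-2$. Assume one of the following.
\begin{enumerate}
\item[(ord)] Both forms are ordinary and $p>2k-3$. Moreover, either $t_1=t_2=0$,
or for $i=1,2$
\[
a_p(f_i)\not\equiv\pm\epsilon_i'(p)\quad\text{and}\quad
\omega_p^{k-1}\epsilon_{i,p}\not\equiv1\pmod\pi.
\]
\item[(ss)] Both forms are non-ordinary, $p\ge k$ and $t_1=t_2=0$. If $\chi$ is
ramified at $p$, then \eqref{star} holds.
\end{enumerate}
Then $\phi$ induces an isomorphism
\[
S_\BK(A_{f_1\chi(-j)}[\pi^r]/\Q)\cong S_\BK(A_{f_2\chi(-j)}[\pi^r]/\Q).
\]
\end{theorem}
\begin{proof}
It is enough that $\phi:M_1\to M_2$ match the local conditions. Away from $p$
this is Proposition \ref{away}.

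In case (ord), $\omega_p^{k-1}\epsilon_{1,p}$ is nontrivial modulo $\pi$ on
$I_p$; for $t_1=0$ this holds because $0<k-1<p-1$. So
$\mathrm{Hom}_{I_p}(M_1',M_2'')=0$, and $\phi(M_1')=M_2'$. Proposition
\ref{ordinary} applies.

In case (ss), assume $2j\ge k-2$ by duality, and choose good vectors as in Lemma
\ref{rigid}. Then $\phi$ preserves the coordinates $x,z$, and hence $\cL$, modulo
$\pi^r$. As $\cL$ is surjective, $\ker\cL$ maps onto the kernel of
$\cL\bmod\pi^r$ on $(\DD/\pi^r)^{\psi=1}$. By Lemma \ref{kernel} and (W2),
\[
H^1_\BK(\Q_p,M)=\cl\bigl(\ker(\cL\bmod\pi^r)\bigr),
\]
and $\phi$ preserves the right side.
\end{proof}

Corollary \ref{sample} follows. Its hypotheses imply $p\ge k$ and \eqref{star},
and by \S\ref{galois} the two forms are both ordinary or both non-ordinary.

\section{Examples}\label{s4}
The non-ordinary example in \cite[\S5]{jms} has $k=4$ and $p=5$, so it satisfies
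\eqref{star}. We now examine what happens when \eqref{star} fails. Normalize
$v_p(p)=1$.

\subsection{The local condition}
Keep the notation of \S\ref{s3}.

\begin{proposition}\label{sharp}
Let $r=1$, $\theta\ne1$ and $s=j-(p-1)/2\ge1$. Put $\cA(y)=\partial^sx(0)$. Then
$H^1_\BK(\Q_p,M)=\cl(\ker(\cA\bmod\pi))$ if and only if $v_p(a_p(f))<1$.
Consequently, two congruent forms with $v_p(a_p(f_2))<1\le v_p(a_p(f_1))$ define
different lines in the plane $H^1(\Q_p,M)$.
\end{proposition}
\begin{proof}
We have $1\le s\le h-2$. By \eqref{moments},
\[
\cL=\bigl(a-p^s-\epsilon(p)p^{h-1-s}\bigr)\cA+p\,\cB,\qquad
\cB(y)=\int_{\Z_p^\times}\frac{\theta(w)w^j-w^s}{p}\,d\mu_z.
\]
We claim that $\cA$ and $\cB$ are independent modulo $\pi$. In \eqref{solution},
$x_0=X^s$ gives $\cA\neq0$. Next put $m=s+p-1$ and $x_0=-X^{pm+p-1}/\beta$. Then
$X\mid\Theta(x_0)$, so $X\mid u$. Hence $x\equiv0$ and $z\equiv X^m$ modulo
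$X^{2p-1}$, and $\cA=0$. Modulo $p$, the integrand of $\cB$ is the
$\Z_p$-valued polynomial $(w^m-w^s)/2p$. Its integral over $p\Z_p$ is a multiple
of $\cA$, so it is zero. Its integral over $\Z_p$ is its top Mahler coefficient
$m!/2p$, a unit. This proves the claim.

So $\cL$ has image $dO$, where $dO=(a,p)$. By Lemma \ref{kernel}, $\cL/d$
descends to a surjective form on $H^1(\Q_p,T)$ with kernel $H^1_f$. Its reduction
cuts out $H^1_\BK$ in $H^1(\Q_p,M)=H^1(\Q_p,T)/\pi$, and is proportional to
$\cA$ exactly when $v_p(a)<1$. The last assertion follows from Lemma
\ref{rigid}.
\end{proof}

\begin{rem}
Thus Lemma 3.8 and Proposition 3.9 of \cite{jms} cannot both hold in this range.
The proof of that lemma descends a signed condition from $\Q_p(\mu_{p^\infty})$
to $\Q_p(\mu_p)$. This requires the kernel of the Coleman map to have saturated
image at finite level, which is not verified there.
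\end{rem}

\subsection{A counterexample}
Let $p=k=5$ and $K=\Q(\sqrt{-67})$, with quadratic character $\epsilon$. The
class number of $K$ is one, and $5$ is inert. Write $\bpi=3.14\ldots$ and
$\mathbf e(\tau)=e^{2\bpi i\tau}$. The newform
\[
f_1(\tau)=\tfrac12\sum_{\nu\in O_K}\nu^4\,\mathbf e(\nu\bar\nu\tau)
\in S_5(\Gamma_0(67),\epsilon)
\]
has $a_5(f_1)=0$. Let $\chi_d$ be the character of $\Q(\sqrt d)$.

\begin{theorem}\label{counter}
There is a newform $f_2\in S_5(\Gamma_0(67),\epsilon)$, non-ordinary at $5$, with
$A_{f_1}[\pi]\cong A_{f_2}[\pi]$ and
\[
\dim S_\BK(A_{f_2\chi_{145}(-3)}[\pi]/\Q)
=1+\dim S_\BK(A_{f_1\chi_{145}(-3)}[\pi]/\Q).
\]
\end{theorem}
Inertia at $67$ acts by $\epsilon\oplus1$, so (H1) and (H2) hold. As $p\geq k$,
the pair satisfies all the hypotheses of \cite[Theorem 3.10]{jms}.

The proof uses the curve
\[
E:\ \sy^2=\sx^3-440\cdot67\,\sx+434\cdot67^2,\qquad j(E)=-5280^3.
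\]
It has complex multiplication by $O_K$ and a period lattice $\Omega O_K$. Modulo
$5$ it reduces to $\tilde E:\sy^2=\sx^3+1$. Let $\kappa:G_K\to\F_{25}^\times$
give the action on $E[5]$. Then $\kappa^6=\bar\omega_5$, and
$\bar\rho_{f_1}=\Ind\kappa^4$ over $\F_{25}$. For a lattice $\Lambda$ put
$G_n=\sum_{0\ne\lambda\in\Lambda}\lambda^{-n}$, $c_2=3G_4$ and $c_3=5G_6$. For
$E$ we have $c_2=88\cdot67\equiv1$ and $c_3=-62\cdot67^2\equiv2\pmod 5$.

\begin{lemma}\label{slope}
Some newform $f_2\in S_5(\Gamma_0(67),\epsilon)$ is congruent to $f_1$ and has
$0<v_5(a_5(f_2))<1$.
\end{lemma}
\begin{proof}
\emph{Step 1: the congruence ideal.} Let $\TT$ be the full Hecke algebra of
$S_5(\Gamma_1(67))$, completed at the maximal ideal of $f_1$ modulo $5$. It is
reduced, since all forms are new. Let $H^\pm$ be the corresponding parts of the
$\mathrm{Sym}^3\Z_5^2$-valued modular symbols. As $\bar\rho_{f_1}$ is
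irreducible, the cup product twisted by the Fricke involution pairs $H^+$ and
$H^-$ perfectly.

Modulo $5$, these symbols embed Hecke-equivariantly in those of weight two and
level $5\cdot67$ \cite[Theorem 3.4]{as}. There the eigenspace has dimension two,
since $a_5(f_1)^2\not\equiv\epsilon(5)$ \cite[Theorem 9.2]{ed}. So $H^\pm$ are
free of rank one, and $\TT$ is Gorenstein. The congruence ideal
$\eta\subset\Z_5$ of $f_1$ is then generated by the pairing of primitive
$f_1$-eigenvectors in $H^+$ and $H^-$. (This is Hida's method; see
\cite[\S4.4]{ddt}.)

Let $\xi$ be $(2\bpi/\Omega)^4$ times the modular symbol of $f_1$. For a cusp
$c=b/m$ in lowest terms, put $l_c=m\tau-b$. Termwise integration gives
\begin{equation}\label{symbol}
\xi\{c,\infty\}(l_c^3)=3m^3\sum_{\nu\ne0}\mathbf e(b\nu\bar\nu/m)(\Omega\nu)^{-4}.
\end{equation}
For $5\nmid m$ this is $5$-integral, being a $5$-integral combination of $G_4$
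and the values of $\wp''$ on $E[m]\setminus0$. Using $\Gamma_0(67)$ and the
Fricke involution, we see that $\xi\{c,c'\}(l_c^3)$ is integral whenever
$c\ne c'$ in $\mathbb P^1(\F_5)$. For any two cusps $c',c''$, it follows that
$\xi\{c',c''\}(l_c^3)$ is integral for $c$ in four distinct classes of
$\mathbb P^1(\F_5)$. Four such cubes span $\mathrm{Sym}^3\Z_5^2$, so $\xi$ is
integral.

For $m=1$, \eqref{symbol} equals $c_2$. For $m=67$, its sum against
$\epsilon(b)$ equals $67^3\sqrt{-67}\,(1-67^{-2})c_2$. These are units, and are
values of opposite parity. So $\xi^+$ and $\xi^-$ are primitive, and $\eta$ has
the valuation of $(\bpi/\Omega)^8\langle f_1,f_1\rangle$.

Write $\doteq$ for equality up to an algebraic $5$-adic unit. Let $\delta$ be the
Maass--Shimura operator and $E_2^*=E_2-3/(\bpi\operatorname{Im}\tau)$. The
Rankin--Selberg formula, the expansion of $\delta^3E_2^*$ as a lattice sum, and
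Ramanujan's equations give, at $\tau=(1+\sqrt{-67})/2$,
\[
\langle f_1,f_1\rangle\doteq
\bpi^{-5}\sum_{\nu\neq0}\frac{\nu^8}{(\nu\bar\nu)^{s}}\bigg|_{s=5}
\doteq\delta^3E_2^*
=\frac{E_2^{*4}-6E_2^{*2}E_4+8E_2^*E_6-3E_4^2}{288}.
\]
At this point $s_2=E_2^*E_4/E_6=33440/43617$ \cite[\S10]{mi}, and
$J=E_4^3/E_6^2=5280^3/(5280^3+1728)$. The values of $c_2,c_3,s_2$ show that
$(\bpi/\Omega)^8E_2^*E_6$ is a unit. The numerator above, divided by $E_2^*E_6$,
is
\[
s_2^3/J-6s_2+8-3J/s_2\equiv2+5+8-0=15\pmod{25}.
\]
Hence $\eta=5\Z_5$.

\emph{Step 2: the form $f_2$.} Let $\mathfrak a$ be the kernel of the map
$\TT\to\Z_5$ given by $f_1$, and put $O=\TT/\mathrm{Ann}(\mathfrak a)$. Since
$\eta=5\Z_5$, the ideal $\mathfrak a$ maps isomorphically onto the maximal ideal
of $O$. As $\TT$ is Gorenstein, $\mathfrak a\cong\mathrm{Hom}(O,\Z_5)$, so
$\mathrm{End}_O(\mathfrak a)=O$. Hence $O$ is a discrete valuation ring with
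residue field $\F_5$. It is generated by the coefficients of a newform
$f_2\ne f_1$, whose character is $\epsilon$ because $5\nmid66$.

The only form of this weight and level with complex multiplication by $K$ is
$f_1$. So the newform attached to $f_2\otimes\epsilon$ is a third form. Its
coefficient at $67$ is $67^4/a_{67}(f_2)$, and it is also congruent to $f_1$.
Therefore $O\neq\Z_5$, so $O$ is ramified and $O/\pi^2$ is the ring of dual
numbers.

\emph{Step 3: the slope.} Suppose that $\pi^2\mid a_5(f_2)$. In weight $k\le p$,
non-ordinary crystalline representations with the same determinant and with $a_p$
congruent modulo $\pi^2$ are congruent modulo $\pi^2$ \cite[\S4.1]{blz}. So
$\rho_{f_2}\bmod\pi^2$ is a first-order deformation of $\bar\rho_{f_1}$ which is
trivial at $5$. Inertia at $67$ acts through a group of order two. The class of
the deformation in $H^1(\Q,\mathrm{ad}^0\bar\rho_{f_1})$ is thus everywhere
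unramified.

Now $\mathrm{ad}^0\bar\rho_{f_1}=\epsilon\oplus\Ind\kappa^8$. The two terms are
summands of the permutation representations of $K$ and of the cubic field
defined by $Y^3-Y^2+7Y+2$, of discriminant $-5^2\cdot67$. That field also has
class number one. Indeed, its Minkowski bound is less than $12$, each prime below
$12$ has a unique factor of degree one, and the polynomial takes the values
$2,20,-7,-24,-55$ at $0,2,-1,-2,-3$. So the deformation is trivial, and
$f_2\equiv f_1\pmod{\pi^2}$. This is impossible, as the coefficients of $f_2$
generate $O$. Hence $a_5(f_2)$ is a uniformizer of $O$.
\end{proof}

Take $r=1$, $j=3$ and $\chi=\chi_5\chi_{29}$. Then $s=1$ in Proposition
\ref{sharp}, $\chi_{29}$ is trivial on the decomposition group at $5$, and
$M=\bar\rho_{f_1}\otimes\chi_{29}\bar\omega_5^{-1}$.

\begin{lemma}\label{global}
The classes in $H^1(\Q,M)$ unramified outside $5$ have image
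$\cl(\ker(\cA\bmod\pi))$ in $H^1(\Q_5,M)$.
\end{lemma}
\begin{proof}
\emph{Step 1: Kummer theory.} Extend scalars to $\F_{25}$, and put
$F=K(E[5],\sqrt{29})$. Then $H^1(\Q,M)$ and $H^1(\Q,M^*(1))$ are the eigenspaces
of $F^\times\otimes\F_{25}$ for $\kappa^8\chi_{29}$ and $\kappa^{22}\chi_{29}$.
The same holds locally for the completion $F'=K_5(E[5])$, which is totally
ramified of degree $24$ over $K_5$.

Choose a parameter $Y$ on the formal group of $E$ on which
$\mu_{24}\subset K_5^\times$ acts linearly, with formal logarithm $Y+O(Y^{25})$.
Fix $0\ne P\in E[5]$, so that $Y(P)$ is a uniformizer of $F'$. For a unit
$g(Y(P))$ and $0<i<24$, let $\delta_i$ be the coefficient of $Y^i$ in $Yg'/g$
modulo $5$. These are the logarithmic derivatives of Kummer and Coates--Wiles.
They are homomorphisms with $\delta_i\circ\sigma=\kappa(\sigma)^i\delta_i$. So
$\delta_8$ and $\delta_{16}^5$ give coordinates on $H^1(\Q_5,M)$, and
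$\delta_{22}$ gives a linear form on $H^1(\Q_5,M^*(1))$.

\emph{Step 2: the line in the statement is $\ker\delta_8$.} The field of norms of
$F'(\mu_{5^\infty})/F'$ is $\F_{25}((Z))$, with $v(Z)=1/6$ when $v(X)=1$. The
ramification breaks of this tower are at least $24$. So the norm-compatible
sequence $1+Z^{16}$ starts with a unit of $F'$ of exact level $16$, whose
$\kappa^8$-component spans $\ker\delta_8$.

Under the map in (W2), the Kummer class of a norm-compatible sequence corresponds
to its logarithmic derivative, and corestriction corresponds to the trace
\cite[\S\S II, V.3]{cc}. Now $\partial\log(1+Z^{16})$ has valuation $5/3$. So
$\ker\delta_8$ is spanned by a class $\cl(y)$ with $v(y)\ge5/3$ in
$\F_5((X))^{\rm sep}\otimes T_0/\pi$. The Newton polygon of
$n=\alpha\varphi n-\beta\varphi^2n$, with $v(\alpha)\ge4$ and $v(\beta)=16$,
gives $v(n)=-2/3$ and $v(\varphi n)=-10/3$. These differ modulo $\Z$, so
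$v(xn)\ge5/3$. Thus $X^3\mid x$ and $\cA(y)=0$.

\emph{Step 3: an elliptic unit.} Identify $\mu_{29}$ with $\Z/29$. For
$Q\in E[29]$, let $e(Q)$ be the Legendre symbol of the Weil pairing of $Q$ with
$\sqrt{-67}\,Q$. It depends only on $C=\langle Q\rangle$, and $\sum_Ce(C)=0$. Put
\[
g=\prod_{Q\in(E[29]\setminus0)/\pm1}(\sx-\sx(Q))^{e(Q)},\qquad u=g(P).
\]
For $\sigma\in G_K$ we have $\sigma g=g^{\chi_{29}(\sigma)}$, so $u\in F$. Since
$E$ has potentially good reduction and $g$ does not depend on the model, $u$ is a
unit outside $5\cdot29$. Also $H^1(I_{29},\cdot)$ vanishes for $M$ and $M^*(1)$.
So $u$ gives classes in $H^1(\Q,M)$ and $H^1(\Q,M^*(1))$ that are unramified
outside $5$. We claim that
\begin{equation}\label{deltas}
\delta_8(u)=0,\qquad\delta_{16}(u)\ne0,\qquad\delta_{22}(u)\ne0.
\end{equation}
Granting this, the first class spans $\ker\delta_8$ at $5$. The second is nonzero
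at $5$, and by global reciprocity it annihilates the image in question. That
image is therefore $\ker\delta_8$.

\emph{Step 4: proof of \eqref{deltas}.} Let $\wp_C$ and $G_i(C)$ belong to the
lattice containing $\Omega O_K$ with quotient $C$. On the complex plane,
$(\log g)''+\sum_Ce(C)\wp_C$ is constant. Hence $\delta_i(u)=-\sum_Ce(C)G_i(C)$
for $i=8,16,22$. The recursion for the coefficients of $\wp$ gives, modulo $5$,
\[
G_8\equiv c_2^2,\qquad G_{16}\equiv-(c_2^4+c_3^2c_2),\qquad G_{22}\equiv c_3G_{16}.
\]

Let $\zeta$ be a primitive cube root of unity, $\iota=1+2\zeta=\sqrt{-3}$, and
$\Pi$ the Frobenius of $\tilde E$. Then $\Pi^2=-5$, $\Pi\iota=-\iota\Pi$, and
$\Pi$ fixes $\ker\iota$ pointwise. So
\[
\mathrm{End}(\tilde E)=\{\iota^{-1}(U+U'\Pi):U,U'\in\Z[\zeta],\
U\equiv U'\bmod\iota\}.
\]
Each $C$ is the kernel of such an element with $|U|^2+5|U'|^2=87$. Put
$\varrho=U'/U$. In the parameter $w=-\sx/\sy$ we have $\sx=w^{-2}+O(w^4)$, and
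the element acts as $\iota^{-1}U(w+\varrho w^5)+O(w^7)$. Hence
$\wp_C\equiv\wp-2\varrho Y^2+O(Y^4)$, and modulo $5$
\[
c_2(C)\equiv1-2\varrho,\qquad c_3(C)\equiv(U/\iota)^6c_3\equiv-2.
\]

To find $e(C)$, note that $\sqrt{-67}$ anticommutes with $\Pi$ and is congruent
to $1$ modulo $2$. Its coordinates $U,U'$ are thus integers with
$U^2+5U'^2=201$ and $U'$ even. So $\sqrt{-67}=\pm\iota^{-1}(11-4\Pi)$. Identify
$\tilde E[29]$ with $\F_{29}(\iota)$, with $\Pi$ acting as $13$ times
conjugation. The form defining $e$ is then proportional to $b^2+6b'^2$ at
$b+b'\iota$. The group $C$ is spanned by $1-13\varrho$, or by $\iota$ if that is
zero. So, up to a common sign,
\[
e(C)=\left(\frac{(\Tr\varrho+11)(\Tr\varrho-4)}{29}\right),
\quad\text{except that $e(C)=1$ if $\Tr\varrho\equiv-11$.}
\]
The table lists eighteen of the thirty subgroups. The other twelve come from the
complex conjugates of the ratios in the last four rows, and conjugation
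preserves $e$.
\[
\begin{array}{c|c|c|ccc}
U&U'&\varrho\bmod5&e(\varrho)&e(\zeta\varrho)&e(\zeta^2\varrho)\\ \hline
3\iota&2\iota&-1&+&+&+\\
3\iota&-2\iota&1&+&-&-\\
7+9\zeta&-2&2\iota&+&0&-\\
1+3\zeta&4&\iota\zeta^2&+&+&+\\
-8-6\zeta&1+3\zeta&\zeta&-&+&-\\
-8-6\zeta&1+3\zeta^2&-\zeta^2&-&-&-
\end{array}
\]
Leave aside the third row and its conjugate. The rest gives total weight $+1$ to
each element of $\iota\mu_6$ and $-1$ to each element of $\mu_6$, so it cancels
on polynomials in $\varrho$ of degree less than $6$. The third row and its
conjugate give $c_2=1\pm\iota$ with sign $+$ and $c_2=\pm2\iota$ with sign $-$.
Therefore
\[
\sum_C e\,c_2\equiv2,\qquad\sum_C e\,c_2^2\equiv20\equiv0,\qquad
\sum_C e\,c_2^4\equiv-304\equiv1\pmod5.
\]
So $\sum e\,G_8\equiv0$, $\sum e\,G_{16}\equiv1$ and $\sum e\,G_{22}\equiv-2$.
This proves \eqref{deltas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
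Take $f_2$ from Lemma \ref{slope}. As $\bar\rho_{f_1}$ is irreducible,
$A_{f_1}[\pi]\cong A_{f_2}[\pi]$. Let $S\subset H^1(\Q,M)$ be the space of
classes unramified outside $5$. By Proposition \ref{away}, each Selmer group is
cut out of $S$ by its condition at $5$. By Lemma \ref{global} and Proposition
\ref{sharp}, the image of $S$ at $5$ is the Bloch--Kato line of $f_2$, and the
line of $f_1$ is different. So the Selmer group of $f_2$ is $S$, and that of
$f_1$ has codimension one in $S$.
\end{proof}

\end{document}
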